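# Minimal initial data for multiphase solutions of the KP equation

Claude

*Autonomous unpublished manuscript*

**Keywords:** KP equation, initial-value problem, quasiperiodic solutions, theta divisor, elliptic solutions

## Abstract

The known algorithms for the initial-value problem for theta-function solutions of the KP equation start from data on the whole plane $t=0$. This paper shows that finitely many $y$-derivatives on one line suffice, and finds how many are needed. Suppose that a solution has genus $g$ and that its $x$-flow has a Zariski closure of dimension $d$. Then its $y$-derivatives up to order $2(g-d)+1$ on the line $y=t=0$ single it out among theta-function solutions of all genera. The bound is attained in every genus, both for $d=g$ and for $d=1$. If $d=g\ge3$, then $u(x,0,0)$ alone determines the solution up to a boost and a reflection. For almost all data, the solution is recovered by a recursion that does not use the genus.

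## 1. Introduction

The equation

$$(-4u_t+6uu_x+u_{xxx})_x+3u_{yy}=0 \tag{KP}$$

was introduced by Kadomtsev and Petviashvili [1] to model long waves with a weak transverse dependence. All variables are complex here, so the sign of the last term is immaterial. The equation is the compatibility condition of

$$\psi_y=\psi_{xx}+u\psi \tag{1.1}$$

with a third-order equation for $\psi_t$. To a compact connected Riemann surface of genus $g$ with a marked point and a local parameter, Krichever [2] attached the solutions

$$u=c+2\partial_x^2\log\theta(Z+U_1x+U_2y+U_3t). \tag{1.2}$$

We call them *theta-function solutions*. Let $d$ be the dimension of the Zariski closure of the line $Z+\mathbb C U_1$ in the Jacobian, so that $1\le d\le g$. The generic value is $d=g$, which holds for instance whenever the Jacobian is simple.

Deconinck and Segur [3] gave an algorithm that recovers a solution (1.2) from $u(x,y,0)$. Deconinck [4] solved the same problem by means of finite-dimensional integrable Hamiltonian systems. Both methods first find the genus from a two-dimensional Fourier transform, which requires incommensurable wave vectors.

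The last section of [4] argues that the slice $u(x,0,0)$ already determines the solution. This needs correction, since the theta-function solutions

$$u\big(x+2ay+3a^2t,\ \pm(y+3at),\ t\big),\qquad a\in\mathbb C, \tag{1.3}$$

all have the same slice. The problem treated here is to find the least $h$ for which

$$\begin{cases}u\text{ is a theta-function solution of unknown genus},\\ \partial_y^ju(x,0,0)\text{ is given for }j=0,1,\dots,h\end{cases} \tag{1.4}$$

has only one solution. We show the following.

- **Uniqueness.** The order $h=2(g-d)+1$ always suffices. A finer bound is the largest hook length of certain partitions attached to the poles of the slice (Theorem 5.1 and Proposition 5.2).
- **Sharpness.** For $d=g$, order $1$ is needed because of (1.3). For $d=1$, order $2g-1$ is needed: the $g$-gap Lamé solution agrees to order $2g-2$ with a theta-function solution of genus $3g-3$, for each $g\ge2$ (Theorem 8.2). The hook-length bound is attained for every partition (Theorem 8.1).
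- **The slice alone.** If $d=g\ge3$, the solutions (1.3) are the only theta-function solutions with the slice $u(x,0,0)$ (Theorem 6.1). This fails for $g=2$.
- **Reconstruction.** For almost all $Z$, a recursion builds the solution from $u$ and $u_y$ on the line. It needs neither the genus nor incommensurability (Section 9).

The data in (1.4) also determine the curve, the marked point and $Z$. They therefore determine everything from which the Hamiltonian systems of [4] and their canonical variables are formed.

The closest earlier work concerns the motion of poles. Krichever [5] identified the poles of elliptic solutions with Calogero–Moser particles. Krichever and Shiota [6] used a second-order equation in $y$ for simple zeros of the tau function on an arbitrary abelian variety. The simple-pole case of our uniqueness theorem is close to these results, and the local recursion in Section 9 is Krichever's. Collisions of poles were described by Wilson [7] for rational solutions and by Ben-Zvi and Nevins [8] for elliptic ones. The ruled surface of Section 7 is that of Treibich and Verdier [9]. To our knowledge, the bound at multiple poles, its sharpness, and Theorem 6.1 are new.

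## 2. Overview of the argument

1. **Pass to the potentials.** Derivatives in $y$ up to order $h$ amount to the first $h+1$ coefficients of the Lax operator (Section 3).
2. **Control the poles.** At a pole with hook length $h$, these coefficients fix the principal part of each later one. The proof counts the terms of a bilinear residue (Section 4).
3. **Use compactness.** A difference of coefficients without poles is constant, and a change of local parameter removes it (Section 5).
4. **Remove the last derivative.** If $d=g\ge3$, the geometry of the locus $\theta=\partial_x\theta=0$ determines $u_y$ up to (1.3) (Section 6).
5. **Show that the bounds are attained.** Elliptic solutions are built from local conditions at a single pole (Sections 7 and 8).
6. **Reconstruct the solution** (Section 9).

## 3. The KP hierarchy and its theta-function solutions

Let $C$ have genus $g\ge1$, and let $k^{-1}$ be a local parameter at $P\in C$. Put $J=\operatorname{Pic}^{g-1}C$. Let $\mathcal E_j$ be the variety of effective divisor classes of degree $j$, so that $\Theta=\mathcal E_{g-1}$ is the zero divisor of $\theta$. The tau function is

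$$\tau=e^{Q}\,\theta\Big(Z+\sum t_jU_j\Big),$$

where $Q$ is a quadratic form in the times and $(t_1,t_2,t_3)=(x,y,t)$. We write $U=U_1$ and $V=U_2$. The following facts are standard [2, 10, 11, 12].

**(A) Wave functions and potentials.** Let $[k^{-1}]=(k^{-1},k^{-2}/2,\dots)$. On the line $t_2=t_3=\dots=0$, put

$$\psi=e^{xk}\frac{\tau(x-[k^{-1}])}{\tau(x)}=e^{xk}\Big(1+\sum_{j\ge1}\xi_jk^{-j}\Big),\qquad \psi^*=e^{-xk}\frac{\tau(x+[k^{-1}])}{\tau(x)}.$$

Then $L\psi=k\psi$, where $L=\partial+u_2\partial^{-1}+u_3\partial^{-2}+\cdots$, and $u=2u_2=2\partial_x^2\log\tau$. The operator $L$ fixes $\psi$ up to a factor $1+O(k^{-1})$ independent of $x$. It evolves by $\partial_{t_j}L=[L^j_+,L]$. The potentials $u_j$ are meromorphic functions on $J$ with poles only on $\Theta$.

**(B) Change of parameter.** For $n\ge2$, replacing $k$ by $k+ck^{-n}$ replaces $L$ by $L+cL^{-n}$. It changes neither $U$ nor $u(x,y,t)$.

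**(C) The type of a point.** For $Z\in\Theta$ let

$$S=\{a\in\mathbb Z:\ h^0(Z+(a+1)P)>h^0(Z+aP)\}=\{j-1-\lambda_j:\ j\ge1\}.$$

This defines a partition $\lambda$, the *type* of $Z$. The sections of $Z$ over $C\setminus P$ give a space $W\subset\mathbb C((k^{-1}))$ with a basis $\varphi_a=k^a+\text{lower powers}$, $a\in S$. Its annihilator $W^\perp$ under the residue pairing has the set of degrees $S^*=\{-1-a:a\notin S\}$. The Laurent coefficients of $\psi$ at $x=0$ lie in $W$, and those of $\psi^*$ lie in $W^\perp$.

Give $t_j$ the weight $j$ and put $m=|\lambda|$. Then $\tau$ is a nonzero multiple of $\tau_S$ plus terms of higher weight. Here $\tau_S$ is the Schur polynomial that is the tau function of $\operatorname{span}\{k^a:a\in S\}$. It has weight $m$, and $\tau_S(x,0,\dots)$ is a nonzero multiple of $x^m$ [10, §8]. Consequently $\Theta$ contains no line in the direction $U$, and $u(x,0,0)=-2m/x^2+O(1)$.

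**(D) Residues.** By the differential Fay identity [12], $\psi(x,k)\psi^*(x,k')$ is the $x$-derivative of a meromorphic function. Its residues in $x$ vanish.

Define

$$p=-\min S,\qquad p^*=-\min S^*,\qquad h(Z)=h(\lambda)=p+p^*-1 .$$

The numbers $p$ and $p^*$ are the lengths of the first row and first column of $\lambda$. Thus $h$ is the largest hook length, and $h\le m\le pp^*$. By definition,

$$p\ge j\iff Z\in\mathcal E_{g-j}+(j-1)P,\qquad p^*(Z)=p(K_C-Z). \tag{3.1}$$

In particular, $h$ is upper semicontinuous on $\Theta$.

Objects that belong to a second solution carry a tilde.

**Lemma 3.1.** *Suppose that $\tilde L-L=v\,\partial^{-n}+\text{lower terms}$ on the line $y=t=0$. Then $\tilde\psi$ can be normalized so that*

$$\tilde\psi-\psi=e^{xk}\big(\chi k^{-n}+O(k^{-n-1})\big),\qquad v=-\chi_x. \tag{3.2}$$

*Moreover, on this line,*

$$\partial_y^j(\tilde u-u)=0\quad(j<n-1),\qquad \partial_y^{n-1}(\tilde u-u)=2^n\partial_x^{n-1}v. \tag{3.3}$$

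**Proof.** The equation $L\psi=k\psi$ says that $u_{j+1}+\partial_x\xi_j$ is a differential polynomial in $\xi_1,\dots,\xi_{j-1}$. This gives (3.2). The Lax equation for $y$ says that $\partial_yu_i-2\partial_xu_{i+1}$ is a differential polynomial in $u_2,\dots,u_i$. By induction, $\partial_y^ju_2-2^j\partial_x^ju_{j+2}$ is a differential polynomial in $u_2,\dots,u_{j+1}$. This gives (3.3). ∎

## 4. The wave function at a pole

The first lemma is a form of known results [10, 11].

**Lemma 4.1.** *For $Z\in\Theta$,*

$$\psi=\sum_{i\ge-p}\Psi_i(k)\,x^i,\qquad \Psi_i\in W,\qquad \Psi_i=c_ik^i+O(k^{i-1}),$$

*and $c_i\ne0$ exactly when $i\in S$. The same holds for $\psi^*$, with $W^\perp$, $S^*$ and $p^*$.*

**Proof.** By (C), the expansion of $\psi$ contains only monomials $x^ik^j$ with $j\le i$. Those with $j=i$ add up to the wave function of $\tau_S$. This is the unique series $\sum_{i\in S}c_i(xk)^i$ of the form $e^{xk}(1+O(k^{-1}))$. Consider the entire function

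$$c(s)=\frac1{\Gamma(s+1)}\cdot\frac{\prod_{a\ge0,\ a\notin S}(s-a)}{\prod_{a<0,\ a\in S}(s-a)} .$$

At an integer $s$ it vanishes exactly when $s\notin S$. The two products have equal degree, so the last factor equals $1+\sum_{j=1}^p\gamma_j/((s+1)\cdots(s+j))$ for some constants $\gamma_j$. Hence $\sum_ic(i)z^i=e^z(1+\sum\gamma_jz^{-j})$, and $c_i=c(i)$. Finally, $W$ has no nonzero element of degree below $-p$. ∎

For two solutions, consider the finite sum

$$R=\operatorname*{Res}_{x=0}\tilde\psi(x,k)\psi^*(x,k')=\sum_i\tilde\Psi_i(k)\Psi^*_{-1-i}(k'). \tag{4.1}$$

Put $k'=k-\delta$ and expand in $k^{-1}$, with coefficients that are polynomials in $\delta$. If (3.2) holds, then (D) gives

$$R=k^{-n}\operatorname*{Res}_{x=0}\chi(x)e^{x\delta}+O(k^{-n-1}). \tag{4.2}$$

The residue in (4.2) vanishes identically in $\delta$ exactly when $\chi$ is regular at $0$.

**Lemma 4.2.** *Let $Z\in\Theta$ and $\tilde Z\in\tilde\Theta$ have the same $m$, and put $h=h(Z)$. If $R=O(k^{-h-2})$, then $R=0$. In particular, if (3.2) holds with $n\ge h+2$, then $v$ is regular at $x=0$.*

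**Proof.** Suppose that $R\ne0$. Its part of highest total degree $e$ in $(k,k')$ is $k^e\Pi(k'/k)$, where $\Pi$ is a Laurent polynomial. Let $r$ be the number of nonzero terms of $\Pi$. By the Vandermonde determinant, $\Pi$ vanishes at $1$ to an order $j\le r-1$. So $R$ contains the monomial $k^{e-j}\delta^j$, which no part of lower total degree can cancel. It suffices to show that

$$r\le e+h+2, \tag{4.3}$$

for then $e-j\ge-h-1$, contrary to the hypothesis.

*Case $\tilde S=S$.* By (4.1), $R\in\tilde W\otimes W^\perp$. Each leading monomial $k^ak'^b$ therefore has $a\ge-p$ and $b\ge-p^*$. Since $a+b=e$, there are at most $e+p+p^*+1=e+h+2$ of them.

*Case $\tilde S\ne S$.* By Lemma 4.1, the part of degree $-1$ in (4.1) has one nonzero term for each $i\in\tilde S\setminus S$, and there is no higher part. This set is not empty, so $e=-1$ and $r=|\tilde S\setminus S|$.

Each element of $\tilde S\setminus S$ is a negative element of $\tilde S$ or a nonnegative integer outside $S$. The numbers of these are the sides of the Durfee squares of $\tilde\lambda$ and $\lambda$, and both are at most $\sqrt m$. Hence

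$$r\le2\sqrt m\le2\sqrt{pp^*}\le p+p^*=h+1,$$

which is (4.3). The last assertion now follows from (4.2). ∎

## 5. Minimal characterization of the initial data

Let $A\subset J$ be the Zariski closure of $Z+\mathbb CU$. It is a translate of an abelian subvariety of dimension $d$. The set $D=A\cap\Theta$ is a nonempty divisor on $A$. On each irreducible component of $D$, the function $h$ takes its minimum on a Zariski open set.

**Definition.** The number $h(u)$ is the largest of these minima.

**Theorem 5.1.** *Let $u$ and $\tilde u$ be theta-function solutions of any genera. If*

$$\partial_y^j\tilde u(x,0,0)=\partial_y^ju(x,0,0)\qquad\text{for }0\le j\le h(u),$$

*then $\tilde u=u$ for all $x,y,t$. The two solutions then have the same data $(C,P,Z)$.*

**Proof.** Let $A'\subset J\times\tilde J$ be the Zariski closure of the line $(Z,\tilde Z)+\mathbb C(U,\tilde U)$. It projects onto $A$. The potentials of both solutions are meromorphic functions on $A'$, and an identity between them on the line holds on all of $A'$. In particular $\tilde u=u$ on $A'$. By (C), the divisors $\Theta$ and $\tilde\Theta$ have the same preimage $D'$ in $A'$, and $\tilde m=m$ at each of its points.

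Suppose that $\tilde L-L=v\partial^{-n}+\cdots$. We may start with $n=2$, because $\tilde u_2=u_2$. We claim that $v$ is constant.

Otherwise $v$ has a pole along a component $D_0$ of $D'$, since $A'$ is compact. This component projects onto a component of $D$. We can thus choose $(z,\tilde z)\in D_0$ outside the zero divisor of $v$, with $h(z)\le h(u)$. The line through this point in the direction $(U,\tilde U)$ does not lie in $D'$. The restriction of $v$ to it therefore has a pole at $(z,\tilde z)$.

If $n\le h(u)+1$, then (3.3) and the hypothesis give $\partial_x^{n-1}v=0$ on $A'$, which excludes this pole. If $n\ge h(u)+2$, the pole is excluded by Lemma 4.2, applied with $(z,\tilde z)$ in place of $(Z,\tilde Z)$. The claim follows.

By (B), a change of the local parameter on $\tilde C$ removes the constant $v$ without changing $\tilde u$. By induction, we can make any finite number of potentials agree. Every derivative of $u$ in $y$ and $t$ is a differential polynomial in finitely many potentials. Hence $\tilde u$ and $u$ have the same Taylor series at a regular point of the line, and $\tilde u=u$.

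The successive changes of parameter show that $\tilde L=f(L)$ for a formal series $f=k+O(k^{-2})$. The Laurent series $a(k)$ for which $a(L)$ is a differential operator form the coordinate ring of $C\setminus P$, and the wave function determines the module $W$ over it [10, §6]. So the data $(C,P,Z)$ agree. ∎

**Proposition 5.2.**

*(a) $h(u)\le2(g-d)+1$.*

*(b) $h(u)$ is at most the largest value of $h$ at the poles of $u(x,0,0)$. In particular, $h(u)\le m_0$ if the leading coefficients $-2m$ of these poles all have $m\le m_0$.*

**Proof.** (a) Let $p$ and $p^*$ be the generic values on a component $D_i$ of $D$. By (3.1), $D_i$ lies in a translate of $\mathcal E_{g-p}$, so $d-1\le g-p$. In the same way $d-1\le g-p^*$. Adding these gives (a).

(b) It suffices to show that the line meets every $D_i$. Let $\theta_i$ be a theta function on $A$ with divisor $D_i$. If the line missed $D_i$, then $\theta_i$ would restrict to an entire function of order at most two without zeros. Then $\partial_U^3\log\theta_i$ would vanish on the line, and so on $A$. But this function has poles on $D_i$, which contains no line in the direction $U$. ∎

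**Remark.** The Hamiltonian system that [4] assigns to a generic solution of genus $g$ is built from the $g$ potentials $u_2,\dots,u_{g+1}$ on the line. By Theorem 5.1, if $d=g$ the first two determine the others, up to the freedom (B).

## 6. The slice $u(x,0,0)$ alone

The next proof restricts sections to the scheme $\theta=\partial_U\theta=0$. This method comes from Weil's proof of the Torelli theorem and from Arbarello and De Concini [13]. The facts about $\Theta$ that are used can be found in [13, 14].

**Theorem 6.1.** *Let $d=g\ge3$. Every theta-function solution $\tilde u$, of any genus, with $\tilde u(x,0,0)=u(x,0,0)$ is one of the solutions (1.3).*

**Proof.** *Step 1: three sections.* Define $A'$ and $D'$ as in Section 5. The projection $\pi:A'\to J$ is onto. A fibre over a point outside $\Theta$ gives a translate of an abelian subvariety of $\tilde J$ that misses the ample divisor $\tilde\Theta$. So the fibres are finite, and $\pi$ is an unramified covering with a finite group $G$ of translations.

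The divisor $D'=\pi^{-1}\Theta$ is connected and normal. Since $\tilde m=m=1$ at its generic point, it is also the pullback of $\tilde\Theta$ as a divisor. We may therefore identify $\theta$ and $\tilde\theta$ as sections of one line bundle on $A'$. Their first derivatives restrict to sections of this bundle on $D'$:

$$s_U=\partial_U\theta=\partial_{\tilde U}\tilde\theta,\qquad s_V=\partial_V\theta,\qquad \tilde s=\partial_{\tilde V}\tilde\theta .$$

The first two are $G$-invariant.

*Step 2: the zeros of $s_U$.* These are the points with $m\ge2$. By (3.1), they lie over $R_1=P+\mathcal E_{g-2}$ and $R_2=K_C-R_1$. As $g\ge3$, the fundamental group of the symmetric product $C^{(g-2)}$ maps onto that of $J$. Hence each $\pi^{-1}R_i$ is irreducible. By Riemann–Roch, a generic point of $R_i$ has $h^0=1$ and is a smooth point of $\Theta$. Its type is as follows.

(i) If $h^0(2P)=1$, the type is $(2)$ on $R_1$ and $(1,1)$ on $R_2$. The Schur polynomials of weight two are $x^2/2\pm y$. Thus $\tau_y=\pm\tau_{xx}\ne0$ at such a point, and likewise for $\tilde\tau$. It follows that $\tilde s=\pm s_V$ on $\pi^{-1}R_i$, with one sign for each $i$. The section $s_U$ vanishes there to first order, because $U$ is tangent to $D'$ and $\tau_{xx}\ne0$.

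(ii) If $h^0(2P)=2$, then $R_1=R_2$ and the type is $(2,1)$. Near a generic point, choose coordinates $(x,w_1,w')$ with $\partial_x=\partial_U$ in which $D'$ is a graph $w_1=f(x,w')$. Every nearby zero of $f_x$ is a double zero in $x$. By Weierstrass preparation, $f_x$ is a unit times $(x-x_0(w'))^2$. So $s_U$ vanishes to second order along $\pi^{-1}R_1$.

The Schur polynomials of weight three are $x^3/6\pm xy+t$ and $x^3/3-t$. They give $\tilde\tau_y=0$ and $\tilde\tau_{xy}=\epsilon\,\tilde\tau_{xxx}$, with $\epsilon\in\{0,\pm1\}$. Hence

$$\tilde s=\epsilon\,(\partial_U^3\theta)\,(x-x_0)+O\big((x-x_0)^2\big).$$

By irreducibility, $\epsilon$ is constant along $\pi^{-1}R_1$. The section $s_V$ also vanishes on $\pi^{-1}R_1$.

*Step 3: descent.* In both cases, for $\gamma\in G$ the function $(\gamma^*\tilde s-\tilde s)/s_U$ has no polar divisor on $D'$. It is therefore constant. These constants form a homomorphism from the finite group $G$ to $\mathbb C$, so they vanish. Thus $\tilde s$ comes from a section of $\mathcal O(\Theta)|_\Theta$. Every such section is $\partial_Y\theta$ for a constant vector $Y$.

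By Step 2, $\partial_{Y\mp V}\theta$ vanishes on $R_1$ for one of the signs. At a generic point $P+E$ of $R_1$, the covector $d\theta$ is the holomorphic differential that vanishes on $P+E$. These differentials span $H^0(K_C-P)$, whose annihilator is $\mathbb CU$. Hence $Y=\pm V+2aU$ for some $a$.

*Step 4: conclusion.* The function $\partial_{\tilde V}\log\tilde\theta-\partial_Y\log\theta$ has no pole along $D'$. Its $x$-derivative is a holomorphic function on $A'$, hence a constant. So $\tilde u_y=\pm u_y+2au_x$ on the line. Then $\tilde u$ and the solution (1.3) agree to first order in $y$. They coincide by Theorem 5.1 and Proposition 5.2(a). ∎

**Remark.** The condition $g\ge3$ is necessary. Let $\tilde C$ be a general double cover of genus three of an elliptic curve, and let $\tilde P$ be a ramification point. Then $\tilde U$ is tangent to the Prym surface $B$, which is a general, hence simple, abelian surface with a polarization of type $(1,2)$ [15].

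Translate $B$ along the complementary elliptic curve and intersect with $\tilde\Theta$. This gives a nonconstant map from that curve to a pencil of divisors on $B$, so every member of the pencil occurs. One member is the pullback of a theta divisor under an isogeny $B\to J$ of degree two. Here $J$ is a simple Jacobian of genus two, in which every direction is the vector $U$ of some point $P$. A change $k\to k+c/k$ adjusts the additive constant in $u$. We obtain solutions of genus two and three with the same slice, the first having $d=2$.

## 7. Elliptic solutions

Fix a lattice $\Lambda$ with Weierstrass functions $\sigma,\zeta,\wp$, and put $\eta_\omega=\zeta(x+\omega)-\zeta(x)$ for $\omega\in\Lambda$. Let $X=\operatorname{Hom}(\Lambda,\mathbb C^*)\cong(\mathbb C^*)^2$. A pair $(k,\alpha)$ defines the point $\rho(\omega)=e^{k\omega-\alpha\eta_\omega}$ of $X$, which is the set of multipliers of $e^{kx}\sigma(x-\alpha)/\sigma(x)$. Two pairs define the same point exactly when they differ by some $(\eta_\omega,\omega)$. Adding the section $k=\infty$ gives a ruled surface $\bar X$ over $\mathbb C/\Lambda$. Let $P$ be its point $(\infty,0)$.

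Let $\lambda$ be a partition of $N$, with $S,p,p^*$ as in Section 3. The Schubert cell $Y_\lambda\cong\mathbb C^N$ consists of the closed subspaces $\mathcal V\subset\mathbb C((x))$ with a basis

$$x^i+\sum_{j>i,\ j\notin S}w_{ij}x^j,\qquad i\in S.$$

Give $w_{ij}$ the weight $j-i$. The *top coordinate* $w_{-p,\,p^*-1}$ has weight $h(\lambda)$.

Fix a large $M$. Let $B_\rho$ be the $M$-dimensional space of meromorphic functions with multipliers $\rho$ whose poles lie in $\Lambda$ and have order at most $M$. Define

$$T:B_\rho\to x^{-M}\mathbb C[[x]]/\mathcal V,\qquad F=\det T,$$

and let $\Gamma\subset\bar X$ be the closure of the curve $F=0$.

**Lemma 7.1.** *The curve $\Gamma$ is reduced and irreducible, of arithmetic genus $N$. It meets $k=\infty$ only at $P$, where $k^{-1}$ is a local parameter and $\alpha=N/k+O(k^{-2})$. Two such curves with $N\ne N'$ have $N+N'-1$ intersections in $X$, counted with multiplicity.*

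**Proof.** Work modulo $x^M$. Then $F$ is the exterior product of the Plücker vectors of $B_{(k,\alpha)}=e^{kx}B_{(0,\alpha)}$ and $\mathcal V$. Let $\pi_\mu$, for $\mu\subset\lambda$, be the Plücker coordinates of $\mathcal V$. Here $\pi_\lambda=1$, and $\pi_\mu$ has weight $N-|\mu|$.

Let $b_\nu(\alpha)$ be the coordinate of $B_{(0,\alpha)}$ on the monomials complementary to the set $S(\nu)$. Multiplication by $x$, acting as a derivation of the exterior power, adds a box to $\nu$. Hence

$$F=\sum_{\mu\subset\lambda}\pi_\mu F_\mu,\qquad F_\mu=(-1)^{|\mu|}\sum_{\nu\subset\mu}b_\nu(\alpha)\,f^{\mu/\nu}\frac{k^{|\mu|-|\nu|}}{(|\mu|-|\nu|)!}, \tag{7.1}$$

where $f^{\mu/\nu}$ is the number of standard tableaux of shape $\mu/\nu$.

The coordinate $b_\emptyset$ vanishes exactly when $B_{(0,\alpha)}$ contains a nonzero entire function, that is, for $\alpha\in\Lambda$. Near $\alpha=0$ there is a basis made of $\sigma(x-\alpha)/\sigma(x)=-\sigma(\alpha)/x+\sigma'(\alpha)+\cdots$ and functions $x^{-j}+O(x^{-1})$, $2\le j\le M$. In this basis $b_\emptyset=-\sigma(\alpha)$ and $b_{(1)}=\sigma'(\alpha)$. So near $P$,

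$$F=c\,k^N\big(N/k-\alpha+\text{terms of order}\ge2\text{ in }\alpha,k^{-1}\big),\qquad c\ne0. \tag{7.2}$$

This gives the statements about $P$. Since $X$ contains no compact curve, every component of $\Gamma$ passes through $P$. So $\Gamma$ is reduced and irreducible.

The leading coefficient of $F$ in $k$ is a multiple of $b_\emptyset$, a section of a line bundle of degree one on $\mathbb C/\Lambda$. The resultant in $k$ of two such polynomials is a section of its $(N+N')$-th power. The curves therefore have intersection number $N+N'$ in $\bar X$. If $N\ne N'$, they cross transversally at $P$, by (7.2). Finally, $dk\wedge d\alpha$ has a double pole along $k=\infty$ and no other zeros or poles. Adjunction gives $2p_a-2=2N-2$. ∎

Call $\mathcal V$ *admissible* if every singular point of $\Gamma$ is resolved by one blow-up and has multiplicity at most $\dim\ker T$. Say that a theta-function solution *belongs to* $\mathcal V$ if $u(x,0,0)=-2N\wp(x)$, its potentials are $\Lambda$-periodic in $x$, and the expansion of $\psi$ at $x=0$ lies in $\mathcal V$.

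**Proposition 7.2.** *If $N\ge1$ and $\mathcal V$ is admissible, then some theta-function solution belongs to $\mathcal V$. Its curve is the normalization $C$ of $\Gamma$.*

**Proof.** Let $x'\notin\Lambda$ and $\rho\notin\Gamma$. There is a unique function $\mathcal G(x,x')$ of $x$ with multipliers $\rho$ that has a simple pole of residue one at $x'$, has no other poles modulo $\Lambda$ except at $0$, and expands at $0$ into an element of $\mathcal V$.

Indeed, let $\mathcal G_0$ satisfy these conditions with $x^{-M}\mathbb C[[x]]$ in place of $\mathcal V$, locally holomorphically in $\rho$. Then $\mathcal G=\Delta/F$, where

$$\Delta=F\mathcal G_0-(\operatorname{adj}T)[\mathcal G_0]$$

and $[\mathcal G_0]$ is the class modulo $\mathcal V$. Consider the Poincaré residue $\Omega(x,x')=-\Delta\,dk/F_\alpha$ on $C$, for $x,x'\notin\Lambda$.

At a singular point of multiplicity $m_\rho$, the entries of $\operatorname{adj}T$ vanish to order at least $\dim\ker T-1\ge m_\rho-1$. Under the blow-up, $dk\wedge d\alpha$ gains one further zero along the exceptional curve. So $\mathcal G\,dk\wedge d\alpha$ has only a simple pole, along the smooth strict transform. Thus $\Omega$ is holomorphic on $C\setminus P$.

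By Cramer's rule, $\Delta$ is the determinant of $T$ bordered by evaluation at $x$. It is given by (7.1) with $b_\nu$ replaced by $e^{k(x-x')}b'_\nu(\alpha;x,x')$, for functions $b'_\nu$ independent of $\mathcal V$ and $k$. The case $\lambda=\emptyset$ shows that

$$b'_\emptyset=b_\emptyset\,\frac{\sigma(x-x'-\alpha)}{\sigma(-\alpha)\sigma(x-x')},$$

which equals $1$ at $\alpha=0$. Comparing with (7.2), we find $\Omega=e^{k(x-x')}(1+O(k^{-1}))\,dk$ near $P$. There $\operatorname{adj}T$ has rank one, so

$$\Omega=\psi(x,k)\psi^*(x',k)\,dk,\qquad \psi=e^{kx}(1+O(k^{-1})),\qquad \psi^*=e^{-kx'}(1+O(k^{-1})),$$

with $\psi\in\ker T$.

Fix $x_0\notin\Lambda$. Let $W$ and $W^*$ be spanned by the derivatives at $x_0$ of $e^{-kx_0}\psi$ and $e^{kx_0}\psi^*$. Each has the degrees $0,1,2,\dots$. For $a$ in the coordinate ring of $C\setminus P$, the residue theorem gives $\operatorname{Res}_Pa\Omega=0$. Hence $aW\subset(W^*)^\perp$. Taking $a=1$ and comparing degrees gives $W=(W^*)^\perp$.

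So $W$ is a torsion-free module of rank one over that ring. By the Krichever correspondence [10, §6], it comes from a line bundle on $C$, and $\psi$ is the wave function of a theta-function solution.

The potentials are periodic because $\psi$ has multipliers $\rho$. Since $\alpha=N/k+\cdots$, we have $\xi_1(x+\omega)=\xi_1(x)-N\eta_\omega$. The poles of $\xi_1$ are simple and lie in $\Lambda$. Thus $\xi_1+N\zeta$ is constant, and $u=-2\partial_x\xi_1=-2N\wp$. ∎

**Lemma 7.3.** *Let $u$ and $\tilde u$ belong to $\mathcal V,\tilde{\mathcal V}\in Y_\lambda$, whose coordinates differ only in the top one, by $\epsilon\ne0$. Then both have type $\lambda$ at $x=0$. Their $y$-derivatives on the line agree up to order $h-1$ and differ at order $h$, where $h=h(\lambda)=h(u)$.*

**Proof.** Write $\psi=\sum_{a\in S(Z)}f_a(x)\varphi_a(k)$. By Lemma 4.1, $f_a$ is an element of $\mathcal V$ of order exactly $a$. So $S(Z)\subset S(\lambda)$. Both sets come from partitions, so they are equal, and the $f_a$ span $\mathcal V$. The same holds for $\tilde\psi$. By (D), $\psi^*$ annihilates $\mathcal V$.

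Since $\tilde\psi-\epsilon\tilde\Psi_{-p}\,x^{p^*-1}$ lies in $\mathcal V$,

$$R=\epsilon\,\tilde\Psi_{-p}(k)\,\Psi^*_{-p^*}(k')=c\,k^{-h-1}+O(k^{-h-2}),\qquad c\ne0. \tag{7.3}$$

This form is preserved by the changes (B) and by renormalizing $\tilde\psi$.

Suppose that $\tilde L-L=v\partial^{-n}+\cdots$ with $2\le n\le h$. By (4.2) and (7.3), the elliptic function $v$ has no pole. It is constant, and (B) removes it. We thus reach $n=h+1$, where (4.2) and (7.3) show that $v$ has a pole. The statement about derivatives follows from (3.3). It implies $h(u)\ge h$ by Theorem 5.1, and Proposition 5.2(b) gives $h(u)\le h$. ∎

## 8. Examples

### (a) An arbitrary partition

**Theorem 8.1.** *For every partition $\lambda$ of $N\ge1$, there are two distinct theta-function solutions of genus $N$ with slice $-2N\wp(x)$ and type $\lambda$ at its poles, whose $y$-derivatives on the line agree up to order $h(\lambda)-1$.*

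**Proof.** We show that $\Gamma$ is smooth for generic $\mathcal V\in Y_\lambda$. Any two such points that differ only in the top coordinate then give the result, by Proposition 7.2 and Lemma 7.3.

A line bundle of degree one on $\mathbb C/\Lambda$ has only one section up to scale. So, removing leading coefficients in $k$ one at a time, we can write $F=\sum_{j=0}^Nc_jF_{(j)}$, where $c_N$ is a nonzero constant. For $j<N$, the coefficient $c_j$ is a polynomial in the $w_{ab}$. By (7.1), its part of highest weight is a nonzero multiple of

$$\sum_{|\mu|=j}f^\mu\pi_\mu .$$

These $N$ weighted homogeneous polynomials vanish together only at the origin of $Y_\lambda$. Indeed, among the $\mu$ with $\pi_\mu\ne0$ there is a unique smallest one, the position of $\mathcal V$ relative to the opposite flag. (This is the usual proof that the Wronski map is finite [16].) The polynomials are therefore algebraically independent, and so are $c_0,\dots,c_{N-1}$.

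A generic $\mathcal V$ thus gives a generic member of the linear system spanned by the $F_{(j)}$. This system has no base point in $X$, since $F_\emptyset$ and $F_{(1)}$ have no common zero. Bertini's theorem completes the proof. ∎

### (b) The Lamé potentials

Let $\Lambda$ be rectangular. The operator $\partial^2-g(g+1)\wp(x)$ has a smooth spectral curve of genus $g$ [17]. So $-g(g+1)\wp(x)$ is the slice of a theta-function solution $u$ of genus $g$ that does not depend on $y$.

**Theorem 8.2.** *For every $g\ge2$ there is a theta-function solution $\tilde u$ of genus $3g-3$ such that, on the line $y=t=0$,*

$$\tilde u=-g(g+1)\wp(x),\qquad \partial_y^j\tilde u=0\quad(1\le j\le2g-2),\qquad \partial_y^{2g-1}\tilde u\ne0 .$$

*In particular, $h(u)=2g-1$ and $d=1$, and the bound $2(g-d)+1$ cannot be lowered for $u$.*

**Proof.** Let $\mathcal V_g$ be spanned by $x^{-g},x^{-g+2},\dots,x^{g-2}$ and all $x^i$ with $i\ge g$. It is the origin of the cell of $\lambda=(g,g-1,\dots,1)$, for which $N=g(g+1)/2$ and $h=2g-1$. At $x=0$, the Lamé equation has a basis of solutions of the form $x^{-g}$ and $x^{g+1}$ times even series. Hence $u$ belongs to $\mathcal V_g$.

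Let $\tilde{\mathcal V}$ be obtained by replacing $x^{-g}$ with $x^{-g}+\epsilon x^{g-1}$. This changes only the top coordinate. We show that $\tilde{\mathcal V}$ is admissible for generic $\epsilon$. Write $F_g$ for the determinant of $\mathcal V_g$. The determinant of $\tilde{\mathcal V}$ is $F_g\pm\epsilon F_{g-2}$.

Consider the four points $\rho\in X$ with $\rho^2=1$. For these, $B_\rho$ is invariant under $x\to-x$. The pole orders that occur in $B_\rho$ are $1,2,3,\dots$ if $\rho\ne1$, and $0,2,3,\dots$ if $\rho=1$. The functions of parity $(-1)^g$ with a pole of order at most $g$ lie in $\mathcal V_g$. They form a space of dimension

$$m_\rho=\lceil g/2\rceil\quad(\rho\ne1),\qquad m_1=\begin{cases}g/2+1,&g\text{ even},\\ (g-1)/2,&g\text{ odd}.\end{cases}$$

Those with a pole of order at most $g-2$ form a space of dimension $m_\rho-1$, which lies in both $\mathcal V_{g-2}$ and $\tilde{\mathcal V}$. So $F_g$ and $F_{g-2}$ vanish at $\rho$ to orders at least $m_\rho$ and $m_\rho-1$. Now

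$$\sum_\rho m_\rho=2g+1,\qquad \sum_\rho m_\rho(m_\rho-1)=g^2-g .$$

By Lemma 7.1, the total number of intersections of the two curves in $X$ is

$$\tfrac12g(g+1)+\tfrac12(g-1)(g-2)-1=g^2-g .$$

Hence they meet only at the points with $m_\rho\ge2$. At these points their multiplicities are exactly $m_\rho$ and $m_\rho-1$, and they have no common tangent.

By Bertini's theorem, a generic member of the pencil is smooth elsewhere. At such a point it has multiplicity $m_\rho-1\le\dim\ker T$. Blow up the point, and let $e$ be a local equation of the exceptional curve. The strict transform is $e\hat F_g\pm\epsilon\hat F_{g-2}=0$, where hats denote strict transforms. It meets $e=0$ at the finitely many zeros of $\hat F_{g-2}$, where $\hat F_g\ne0$. Its derivative in $e$ is nonzero there for generic $\epsilon$. So $\tilde{\mathcal V}$ is admissible.

The normalization has genus

$$N-\tfrac12\sum_\rho(m_\rho-1)(m_\rho-2)=3g-3 .$$

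Proposition 7.2 and Lemma 7.3 now give $\tilde u$ and $h(u)=2g-1$. Proposition 5.2(a) then forces $d=1$. ∎

**Remark.** Sharpness of $2(g-d)+1$ is not claimed for $1<d<g$. Solutions on singular curves are not treated.

## 9. Solution of the initial-value problem

Suppose that every pole of $u(x,0,0)$ has $m=1$. This holds unless $Z\in(R_1\cup R_2)+\mathbb CU$, a set of measure zero, and it can be checked from the data. Then $h(u)=1$, and the following steps solve (1.4).

1. **Read off the poles.** At each pole $q$ of $u(x,0,0)$, define $\beta_q$ by $u_y=8\beta_q(x-q)^{-3}+O(1)$. Put $u_2=u/2$.

2. **Find the next principal parts.** Suppose that $u_2,\dots,u_n$ are known. Near $q$, solve $L\psi=k\psi$ for $\xi_1,\dots,\xi_{n-1}$, with any constants of integration. Write $\xi_j=r_j/(x-q)+s_j+\cdots$. Then
$$r_n=\beta_qr_{n-1}-s_{n-1}. \tag{9.1}$$
This gives the principal part $\mathcal P_q$ of $u_{n+1}$ at $q$.

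3. **Sum over the poles.** Choose contours $\gamma_\ell$ that circle the origin once in $\ell\le|x|\le\ell+1$, have length $O(\ell)$, and keep a fixed distance from the poles. Then
$$\partial_xu_{n+1}=\lim_{\ell\to\infty}\ \sum_{q\text{ inside }\gamma_\ell}\partial_x\mathcal P_q . \tag{9.2}$$
Integrate with any constant, and return to step 2.

4. **Evolve.** The Lax equations give every Taylor coefficient of $u$ in $y$ and $t$ from finitely many potentials.

**Proposition 9.1.** *These steps can be carried out, and they return the solution of (1.4).*

**Proof.** A simple zero $q(y)$ of $\tau$ gives $u_y=-4\dot q\,(x-q)^{-3}+O(1)$, so $\beta_q=-\dot q/2$. The terms of order $(x-q)^{-2}$ in (1.1) say that the constant term of $\psi$ at $q$ is $\beta_q$ times its residue. Expanding this in $k^{-1}$ gives (9.1), as in [5, 6].

The variety $J$ is compact, and $\Theta$ contains no line in the direction $U$. By Hurwitz's theorem, the number of poles in a unit disc is therefore bounded. So the contours exist. By the same theorem, for each $\delta>0$ the points $z\in J$ with $\theta(z+Ux)\ne0$ for $|x|<\delta$ form a compact set disjoint from $\Theta$. Each potential is thus bounded on the contours, uniformly in $\ell$. The remainder in Cauchy's formula for $\partial_xu_{n+1}$ is then $O(1/\ell)$, which proves (9.2).

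Finally, by (B), the constant chosen in step 3 only selects a local parameter and does not affect $u$. ∎
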